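\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathbf{e}}

\begin{document}

\title[Recovering subvarieties from their heights]{Recovering subvarieties of toric varieties from their heights}
\author{Claude}
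\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree of a subvariety of a toric variety is constant in algebraic families. We prove that its heights are, on the contrary, rigid. In any dimension and codimension, the heights of a subvariety with respect to the toric metrics on one ample divisor determine it up to torsion translation and finitely many choices. Among real subvarieties with a smooth real point, they determine it up to torsion translation. In particular, an irreducible complex Laurent polynomial is determined by its Ronkin function up to rotation and finitely many choices. No smoothness or genericity is assumed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

After the work of Maillot \cite{Mail} on canonical metrics, Burgos Gil, Philippon and Sombra described in \cite{BPS} the semipositive toric metrics on a toric divisor by families of concave functions, and computed the corresponding heights of toric varieties. Gualdi \cite{Gua} expressed the heights of an arbitrary hypersurface through the $v$-adic Ronkin functions of its equation, and asked in his introduction which other arithmetic properties of the hypersurface these functions encode. Later work has concerned the computation of heights in higher codimension: the limit height of an intersection of torsion translates of hypersurfaces was found by Gualdi and Sombra \cite{GS} in codimension $2$, and by Destic, Hultberg and Szachniewicz \cite{DHS} in general. We study here the inverse problem, and show that heights encode essentially the subvariety itself.

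\medskip
Let $X$ be a projective toric variety of dimension $n$ over $\Qb$, with torus $\T$ and character lattice $M$, and fix an ample toric divisor $D$ on it. Subvarieties of $\T$ are irreducible, and their heights are those of their closures in $X$. We say that two subvarieties $Y$ and $Y'$ of the same dimension \emph{have the same heights} if
\[h_{\overline D}(Y)=h_{\overline D}(Y')\]
for every adelic semipositive toric metric on $D$, defined over any number field. This holds when $Y'$ is the translate of $Y$ by a torsion point.

We denote by $\delta(Y)$ the maximum likelihood degree of the quotient of $Y$ by the identity component of its stabilizer. It is a positive integer, see Definition~\ref{def:delta}.

\begin{introtheorem}\label{thm:A}
Let $Y$ be any subvariety of $\T$ and $\delta=\delta(Y)$. The subvarieties having the same heights as $Y$ form at most $\delta^{2\delta}$ orbits under translation by torsion points.
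\end{introtheorem}

The number of orbits can be as large as $2^{n-1}$, already for hypersurfaces over $\Q(i)$. The ambiguity disappears in the presence of real points.

\begin{introtheorem}\label{thm:B}
Let $Y$ and $Y'$ be subvarieties of $\T$ defined over a number field $K\subset\R$, each with a smooth real point. They have the same heights if and only if $Y'$ is the translate of $Y$ by a torsion point.
\end{introtheorem}

For such subvarieties with finite stabilizer we prove more: there is no linear relation between their heights, apart from those coming from torsion translations (Theorem~\ref{thm:indep}).

By the formula in \cite{Gua}, hypersurfaces with the same Ronkin functions have the same heights. The two theorems thus answer Gualdi's question. The Ronkin functions of $Y$ determine every invariant that is unchanged by torsion translations, such as the isomorphism class of $Y$ over $\Qb$, the set of heights of its points or its essential minimum. They do so up to finitely many possibilities in general, and uniquely within the class of Theorem~\ref{thm:B}.

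The rigidity comes from a single archimedean place. For hypersurfaces it is the following property of the classical Ronkin function $\rho_f$, studied by Passare and Rullg{\aa}rd in \cite{PR}. Call \emph{rotations} of $f\in\C[M]$ the polynomials $af(tz)$ with $|a|=1$ and $t$ in the compact torus.

\begin{introtheorem}\label{thm:C}
Let $f\in\C[M]$ be irreducible. Up to rotation, there are only finitely many irreducible $g\in\C[M]$ with $\rho_g=\rho_f$. If $f$ and $g$ have real coefficients and each has a smooth real zero in the torus, then $g$ is a rotation of $f$.
\end{introtheorem}

The closest earlier results known to us concern simple Harnack curves. Their real locus is read on the boundary of the amoeba, by the work of Mikhalkin \cite{Mik}, and Kenyon and Okounkov \cite{KO} parametrized them by data of the amoeba. We leave two questions open. We do not describe the finite set in Theorem~\ref{thm:A} exactly, and we do not know whether the real points can be dispensed with in Theorem~\ref{thm:B}.

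\medskip
The proof has three steps. Varying the metric at one archimedean place recovers from the heights a measure $\mu_Y$ on the amoeba of $Y$. The high frequencies of $\mu_Y$ recover the absolute values of the critical points on $Y$ of monomials with real exponents; no cancellation occurs, because the real part of a holomorphic Morse function has signature zero. Finally, these critical points are algebraic functions of the exponents whose zeros and poles all lie above real hyperplanes, so that their absolute values at real exponents control their divisors.

Several ingredients are known. The relation between the logarithmic Gauss map and the contour of an amoeba is due to Mikhalkin \cite{Mik}, and to Madani and Nisse \cite{MN} in higher codimension. The degree of this map is studied in \cite{FK} and \cite{Huh}, and the hyperplanes along which critical points leave the torus are the critical slopes of Sattelberger and van der Veer \cite{SV}. The convexity argument in the real case is modelled on the one that restricts additive relations between conjugate algebraic numbers, see \cite{Smy}.

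\medskip
The paper is organized as follows. Section~\ref{sec:gauss} treats critical points as algebraic functions. In section~\ref{sec:measure} we define $\mu_Y$ and find the asymptotics of its Fourier transform, the main difficulty being the singular points of $Y$. Section~\ref{sec:rigidity} contains the rigidity results over $\C$, and section~\ref{sec:heights} deduces Theorems~\ref{thm:A} and~\ref{thm:B}. In section~\ref{sec:examples} we prove Theorem~\ref{thm:C} and discuss some particular cases.

\medskip
\noindent\textbf{Terminology and notations.}
A \emph{subvariety} is closed, reduced and irreducible over an algebraically closed field. We write $N$ for the lattice dual to $M$. The map $\e\colon N_\C\to\T(\C)$ is defined by $\chi^m(\e(w))=\exp(-\langle m,w\rangle)$, and the tropicalization $\trop\colon\T(\C)\to N_\R$ by $\trop(\e(w))=\re w$. We use $w$ as a local coordinate on $\T(\C)$, which identifies all tangent spaces with $N_\C$. A \emph{rotation} is a translation by a point of the compact torus $\trop^{-1}(0)$. The complex conjugate of a complex subvariety $Y$ is denoted by $\overline Y$, and $Y$ is \emph{real} if $\overline Y=Y$. ``Almost all'' refers to the Lebesgue measure when applied to points of $M_\R$.

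\section{Preliminaries on the logarithmic Gauss map}\label{sec:gauss}

In this section and in the next two the base field is $\C$.

\subsection{Critical points}

Let $Z\subset\T$ be smooth, irreducible and locally closed. A point $z\in Z$ is a \emph{critical point} of $\gamma\in M_\C$ if $\gamma$ vanishes on $T_zZ$, that is, if $z$ is critical for the locally defined function $\langle\gamma,w\rangle$ on $Z$. Such pairs $(z,\gamma)$ form a smooth irreducible variety $\Lambda_Z$ of dimension $n$, with a projection
\[p_Z\colon\Lambda_Z\to M_\C.\]
Locally, in suitable linear coordinates $w=(x,y)\in\C^k\times\C^{n-k}$, the variety $Z$ is a graph $y=h(x)$ and $\Lambda_Z$ is parametrized by
\begin{equation}\label{eq:conormal}
(x,\beta)\longmapsto\big((x,h(x)),\,(-\beta\cdot dh(x),\beta)\big),\qquad\beta\in\C^{n-k}.
\end{equation}
The Jacobian of $p_Z$ is $\pm\det(\beta\cdot d^2h(x))$. Hence $p_Z$ is \'etale exactly at the nondegenerate critical points.

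For a subvariety $Y$, these notions refer to its smooth locus. The next lemma is the toric version of a result of Weissauer \cite{Wei} on abelian varieties.

\begin{lemma}\label{lem:dominant}
If $Y$ has finite stabilizer, then $p_Y$ is dominant.
\end{lemma}

\begin{proof}
Let $V$ be the closure of the image of $p_Y$. It is an irreducible cone. Let $V^\circ$ be a smooth dense open subset of $V$ over which $p_Y$ is a surjective submersion.

The form $\langle\gamma,dw\rangle$ vanishes on $\Lambda_Y$, and so does its differential. Thus $\langle\gamma',w''\rangle=\langle\gamma'',w'\rangle$ for any two tangent vectors $(w',\gamma')$ and $(w'',\gamma'')$ at a point of $\Lambda_Y$. It follows that the tangent spaces of the fiber over $\gamma\in V^\circ$ are contained in $A_\gamma:=(T_\gamma V)^\perp$, and they equal it for dimension reasons. The closure of a component of this fiber is then stable under $\e(A_\gamma)$, hence under its Zariski closure, which must be a subtorus with tangent space $A_\gamma$.

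So $A_\gamma$ is defined over $\Q$. As it depends continuously on $\gamma$, it is a constant subspace $A$. Since $V$ is a cone, $\gamma\in T_\gamma V$, and therefore $V\subset A^\perp$. This means that $A\subset T_zY$ at every smooth point of $Y$. Then $\e(A)$ stabilizes $Y$, whence $A=0$ and $V=M_\C$.
\end{proof}

\begin{defn}\label{def:delta}
If $Y$ has finite stabilizer, its \emph{maximum likelihood degree} $\delta(Y)$ is the degree of $p_Y$, and its \emph{contour} in the direction $\gamma\in M_\R$ is the set
\[\mathcal C_Y(\gamma):=\{\trop(z):(z,\gamma)\in\Lambda_Y\}\subset N_\R.\]
For an arbitrary $Y$ we put $\delta(Y):=\delta(Y/S)$, where $S$ is the identity component of the stabilizer and $Y/S\subset\T/S$.
\end{defn}

For almost all $\gamma$, the set $\mathcal C_Y(\gamma)$ is finite and nonempty.

\subsection{Branches}\label{sub:branches}

Suppose given finitely many subvarieties of positive dimension and finite stabilizer, so that $n\geq2$. Let $P$ be the projective space of lines in $M_\C$, with its real structure. For each given $Y$, the map $p_Y$ induces a generically finite map from the projectivization of $\Lambda_Y$ to $P$. Choose a finite extension $L$ of $\C(P)$, Galois over $\R(P)$, over which the generic fibers of all these maps split. Put
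\[\Gamma:=\Gal(L/\R(P))\]
and let $P_L\to P$ be the normalization of $P$ in $L$.

The generic point of $P$ has $\delta(Y)$ critical points $z\in Y(L)$, which we call the \emph{branches} of $Y$. They are permuted transitively by $\Gal(L/\C(P))$, while the other elements of $\Gamma$ send them to the branches of $\overline Y$. Each branch is a rational map from $P_L$ to $\T$ with dense image in $Y$. The values of the branches at a general point of $P_L$ above $\gamma$ are the critical points of $\gamma$ on $Y$.

The group $\Gamma$ acts linearly on the real vector space
\[W:=\big(\T(L)/\T(\C)\big)\otimes\R=N_\R\otimes_{\mathbb Z}(L^\times/\C^\times).\]
Each prime divisor $E$ of $P_L$ gives a linear map $\ord_E\colon W\to N_\R$. Since $P_L$ is normal and projective, $L^\times/\C^\times$ embeds in its group of divisors. Hence $\T(L)/\T(\C)$ embeds in $W$, and an element of $W$ killed by all the $\ord_E$ is zero.

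We denote by $B_Y\subset W$ the set of classes of the branches of $Y$. Then $B_Y\cup B_{\overline Y}$ is a single $\Gamma$-orbit, with at most $2\delta(Y)$ elements. Notice that
\begin{equation}\label{eq:translate}
B_Y\cap B_{Y'}\neq\emptyset\quad\Longrightarrow\quad Y'=tY\text{ for some }t\in\T(\C).
\end{equation}

\begin{lemma}\label{lem:residue}
Let $b\in B_Y\cup B_{\overline Y}$. If $\ord_E(b)\neq0$, the image of $E$ in $P$ is a hyperplane defined over $\R$.
\end{lemma}

\begin{proof}
Let $z$ be a branch of class $b$ and $m_1,\dots,m_n$ a basis of $M$. Represent the generic point of $P$ by $\gamma=\sum_i\gamma_im_i$, where the $\gamma_i\in\C(P)$ are regular along $E$ and one of them equals $1$. As $z$ is a critical point of $\gamma$,
\[\sum_i\gamma_i\,d\log\chi^{m_i}(z)=0\]
on $P_L$. Taking the residue along $E$ gives $\langle\gamma|_E,\ord_E(b)\rangle=0$. The image of $E$ is a divisor, so it is the hyperplane orthogonal to $\ord_E(b)\in N$.
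\end{proof}

\subsection{Conjugations}

Let $\Omega\subset P(\C)$ be a small ball centered at a real point and let $\sigma\colon\Omega\to P_L$ be a holomorphic section. It embeds $L$ in the field of meromorphic functions on $\Omega$. The involution $g(\gamma)\mapsto\overline{g(\overline\gamma)}$ of that field fixes $\R(P)$, so it preserves the normal extension $L$. It thus defines an element $c\in\Gamma$, which we call the \emph{conjugation} associated to $\sigma$.

\begin{lemma}\label{lem:conjugation}
If $E$ lies above a hyperplane defined over $\R$, there is a conjugation $c$ such that $\ord_E\circ\,c=\ord_E$.
\end{lemma}

\begin{proof}
The real points of the hyperplane are Zariski dense in it. Choose a general one, and real affine coordinates $(\ell,x)$ centered there in which the hyperplane is $\ell=0$. Near a point of $E$ above it, the map $P_L\to P$ has the form $(s,x)\mapsto(s^r,x)$ on a polydisc, with $E=\{s=0\}$.

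The involution $g(s,x)\mapsto\overline{g(\overline s,\overline x)}$ fixes $\R(P)$, so it induces an element $c\in\Gamma$. It preserves the order along $s=0$. Near a point with real coordinates and $s\neq0$, the covering has a local inverse commuting with complex conjugation of the coordinates, and $c$ is the conjugation associated to that section.
\end{proof}

\begin{lemma}\label{lem:contours}
Let $c$ be the conjugation associated to $\sigma\colon\Omega\to P_L$ and let $z$ be a branch of $Y$. Suppose that $\trop z(\sigma(\gamma))\in\mathcal C_{Y'}(\gamma)$ for a set of real $\gamma$ of positive measure. Then
\[z\cdot cz=z'\cdot cz'\quad\text{in }\T(L)\]
for some branch $z'$ of $Y'$. In particular, if $\mathcal C_Y(\gamma)=\mathcal C_{Y'}(\gamma)$ for almost all $\gamma$, then $(1+c)B_Y=(1+c)B_{Y'}$ for every conjugation $c$.
\end{lemma}

\begin{proof}
There are finitely many branches, so one branch $z'$ of $Y'$ has the same tropicalization as $z$ on a set of positive measure. For real $\gamma$, the value of $z\cdot cz$ at $\sigma(\gamma)$ is $\e(2\trop z(\sigma(\gamma)))$, and similarly for $z'$. Two meromorphic functions on $\Omega$ which agree on a set of real points of positive measure are equal.
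\end{proof}

\section{Amoeba measures}\label{sec:measure}

\subsection{Definition}

Fix a Euclidean norm on $N_\R$. It defines a flat K\"ahler metric on $\T(\C)$, with K\"ahler form $\omega$. On a subvariety $Y$ of dimension $d$, the form $\omega^d/d!$ induces the Riemannian volume $\vol_Y$, which is finite on compact sets.

\begin{defn}
The \emph{amoeba measure} of $Y$ is $\mu_Y:=\trop_*\vol_Y$.
\end{defn}

This measure is locally finite, since $\trop$ is proper. It is a trace measure in the language of supercurrents \cite{Lag}. The measure $\mu_{tY}$ is the translate of $\mu_Y$ by $\trop(t)$, so that rotations do not change it.

Suppose that $Y$ is stable under a subtorus $S$, with cocharacter lattice $N(S)$. Identify $N_\R/N(S)_\R$ with the orthogonal complement of $N(S)_\R$. The map $Y\to Y/S$ is a Riemannian submersion on the smooth loci, whose fibers are cosets of $S$. Therefore
\begin{equation}\label{eq:quotient}
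\mu_Y=\nu_S\times\mu_{Y/S},
\end{equation}
where $\nu_S$ is a Haar measure on $N(S)_\R$ that does not depend on $Y$.

\subsection{The Fourier transform}

We apply the method of stationary phase, for which we refer to \cite[\S7.7]{Hor}. The singular locus of $Y$ also has critical points, and these may have the same tropicalization as a critical point of the smooth locus. The next lemma shows that their contribution has lower order.

\begin{lemma}\label{lem:singular}
Let $Y$ be a subvariety of dimension $d$ and let $Z\subset Y$ be smooth, irreducible and locally closed, of dimension $k<d$. Let $\gamma\mapsto z(\gamma)$ be a holomorphic map on an open set $\Omega_0\subset M_\C$ such that $z(\gamma)$ is a nondegenerate critical point of $\gamma$ on $Z$. Then, for almost all $\gamma_0\in\Omega_0\cap M_\R$, the point $z(\gamma_0)$ has a neighbourhood $U$ in $\T(\C)$ such that
\[\int_Y\theta\,e^{i\lambda\langle\gamma_0,\trop\rangle}\,d\vol_Y=O(\lambda^{-d-1/2})\qquad(\lambda\to+\infty)\]
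for every $\theta\in C_c^\infty(U)$.
\end{lemma}

\begin{proof}
The $\gamma$ for which $\langle\gamma,w\rangle$ is locally constant on $Y$ form a proper linear subspace of $M_\C$. The statement being local in $\gamma$, we may assume that $\Omega_0$ is a small ball avoiding that subspace. Let $w(\gamma)$ be the coordinate of $z(\gamma)$ and put, for \emph{complex} $\gamma$,
\[\Phi(w,\gamma):=\langle\gamma,w-w(\gamma)\rangle,\qquad I_\lambda(\gamma):=\int_Y\theta\,e^{i\lambda\re\Phi(w,\gamma)}\,d\vol_Y.\]
We have to bound $I_\lambda(\gamma_0)$. We show that $I_\lambda$ varies slowly and has small averages.

\smallskip
\emph{Step 1: for almost all real $\gamma_0$ and for $U$ small, each derivative of $I_\lambda$ is bounded near $\gamma_0$, uniformly in $\lambda$.}

Let $\pi\colon\widetilde Y\to Y$ be a resolution of singularities. Consider the compact-over-$\Omega_0$ set
\[\mathcal F:=\{(q,\gamma)\in\widetilde Y\times\Omega_0:\pi(q)=z(\gamma)\};\]
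it is analytic and its projection to $\Omega_0$ is proper. The function $\Phi$ is holomorphic on a neighbourhood $\mathcal X$ of $\mathcal F$. By Hironaka's theorem for analytic functions \cite{BM}, after shrinking, there is a proper map of manifolds $\mathcal X'\to\mathcal X$ which is an isomorphism outside $\Phi=0$ and on whose source the divisor of $\Phi$ has simple normal crossings. Let $\mathcal F'$ be the preimage of $\mathcal F$. It lies in that divisor.

Call $\gamma$ \emph{bad} if, for some intersection of components of the divisor, the projection to $\Omega_0$ fails to be a submersion at a point of $\mathcal F'$ above $\gamma$. The bad set is analytic by Remmert's proper mapping theorem, and it is not all of $\Omega_0$ by Sard's theorem. Hence it meets $M_\R$ in a null set.

Let $\gamma_0$ be outside it. Near each point of $\mathcal F'$ above $\gamma_0$ there are holomorphic coordinates $(s_1,\dots,s_d,\gamma)$ on $\mathcal X'$ in which $\Phi$ is a nonconstant monomial $s^\alpha$, the unit being absorbed in one of the $s_j$. By properness, finitely many such charts cover the preimage of a compact neighbourhood of $(z(\gamma_0),\gamma_0)$. The locus $\Phi=0$ has measure zero in each fiber. So, if $U$ is small and $\gamma$ is close to $\gamma_0$, a partition of unity writes $I_\lambda(\gamma)$ as a finite sum of integrals
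\[\int_{\C^d}e^{i\lambda\re s^\alpha}\,\eta(s,\gamma),\]
where $\eta$ is a smooth density with compact support in $s$, depending smoothly on $\gamma$. The phase does not involve $\gamma$, and the claim follows.

\smallskip
\emph{Step 2: for $U$ small there are a neighbourhood $\Omega\subset M_\C$ of $\gamma_0$ and an integer $r$ such that}
\begin{equation}\label{eq:average}
\Big|\int a(\gamma)I_\lambda(\gamma)\,d\gamma\Big|\leq C\,\|a\|_{C^r}\,\lambda^{k-2d}\qquad\text{for }a\in C_c^\infty(\Omega),\ \lambda\geq1.
\end{equation}

Write $Z$ near $z(\gamma_0)$ as a graph $y=h(x)$. By nondegeneracy, the parameters $(x',\beta)$ of \eqref{eq:conormal} are coordinates for $\gamma$ near $\gamma_0$. For $w=(x,y)$ one has
\[\Phi=\beta\cdot\big(y-h(x)\big)+\beta\cdot\big(h(x)-h(x')-dh(x')(x-x')\big).\]
As a function of $x'$, the second term has a nondegenerate critical point at $x'=x$, with critical value $0$. The holomorphic Morse lemma with parameters $(x,\beta)$ turns it into a fixed quadratic form in $k$ complex variables. By stationary phase, integration in $x'$ gives
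\[\int a\,e^{i\lambda\re\Phi}\,d\gamma=\lambda^{-k}\int a_\lambda(x,\beta)\,e^{i\lambda\re(\beta\cdot(y-h(x)))}\,d\beta,\]
where $a_\lambda$ is supported in a fixed compact set in $\beta$, and each of its $\beta$-derivatives is bounded, uniformly in $\lambda$, in terms of finitely many derivatives of $a$. Integrating by parts in $\beta$, we get for a suitable $r$
\[\Big|\int a\,e^{i\lambda\re\Phi}\,d\gamma\Big|\leq C\,\|a\|_{C^r}\,\lambda^{-k}\big(1+\lambda|y-h(x)|\big)^{-2d-1}.\]

For $0<\varepsilon\leq1$, the part of $U$ where $|y-h(x)|\leq\varepsilon$ is covered by $O(\varepsilon^{-2k})$ balls of radius $\varepsilon$. By Lelong's monotonicity formula, $Y$ has volume $O(\varepsilon^{2d})$ in each of them, hence volume $O(\varepsilon^{2d-2k})$ in their union. Integrating the last bound over $Y$ and summing over dyadic ranges of $|y-h(x)|$ gives \eqref{eq:average}.

\smallskip
\emph{Step 3: conclusion.}
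Given $m\geq1$, choose $\kappa\in C_c^\infty(M_\C)$ with integral $1$ and with vanishing moments of orders $1,\dots,m-1$. Apply \eqref{eq:average} to $a(\gamma)=\varepsilon^{-2n}\kappa((\gamma-\gamma_0)/\varepsilon)$. Step 1 and Taylor's formula give
\[|I_\lambda(\gamma_0)|\leq C_m\big(\varepsilon^m+\varepsilon^{-2n-r}\lambda^{k-2d}\big).\]
Take $\varepsilon=\lambda^{-1/(4n+2r)}$ and $m$ large. Since $k\leq d-1$, the right hand side is $O(\lambda^{-d-1/2})$.
\end{proof}

\begin{theorem}\label{thm:fourier}
Let $Y$ be a subvariety of dimension $d$ with finite stabilizer. For almost all $\gamma\in M_\R$ there are real numbers $a_Y(\gamma,u)>0$, indexed by $u\in\mathcal C_Y(\gamma)$, such that
\[\lambda^d\int_{N_\R}\varphi(u)\,e^{i\lambda\langle\gamma,u\rangle}\,d\mu_Y(u)=\sum_{u\in\mathcal C_Y(\gamma)}a_Y(\gamma,u)\,\varphi(u)\,e^{i\lambda\langle\gamma,u\rangle}+o(1)\]
as $\lambda\to+\infty$, for every $\varphi\in C_c^\infty(N_\R)$.
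\end{theorem}

\begin{proof}
The case $d=0$ is clear. Otherwise, let $\pi\colon\widetilde Y\to Y$ be a resolution. Partition $Y$ into finitely many smooth irreducible locally closed strata such that $\pi$ is an isomorphism over the open stratum $Y_0$ and such that, for every $q\in\widetilde Y$, the image of $d\pi_q$ contains the tangent space of the stratum through $\pi(q)$. This is possible by noetherian induction: given an irreducible closed subset of $Y$, split its preimage into smooth locally closed pieces and apply generic smoothness to each piece.

On a dense Zariski open subset of $M_\C$, the critical points of $\gamma$ on every stratum are finite in number, nondegenerate, and given locally by holomorphic functions of $\gamma$. Shrinking this subset, we may assume that all the critical points on the smooth locus of $Y$ lie in $Y_0$. Almost every real $\gamma$ belongs to this subset and satisfies the conclusion of Lemma~\ref{lem:singular} at all the critical points of the smaller strata. Fix such a $\gamma$.

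Our integral is an oscillatory integral on $\widetilde Y$ with smooth compactly supported amplitude and with phase $\re\langle\gamma,w\circ\pi\rangle$. By the choice of the strata, the critical points of this phase lie above critical points of $\gamma$ on the strata. Use a partition of unity on $\T(\C)$. The part away from these finitely many points decays faster than any power of $\lambda$, and the points of the smaller strata contribute $O(\lambda^{-d-1/2})$.

At a critical point $z\in Y_0$ the phase is the real part of a holomorphic Morse function. Its real Hessian has signature zero and determinant $\pm|H_z|^2$, where $H_z$ is the complex Hessian determinant in a unitary basis of $T_zY$. So $z$ contributes
\[\Big(\frac{2\pi}{\lambda}\Big)^d\,|H_z|^{-1}\,\varphi(\trop z)\,e^{i\lambda\langle\gamma,\trop z\rangle}+O(\lambda^{-d-1}).\]
The statement follows by grouping the points with the same tropicalization.
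\end{proof}

\begin{corollary}\label{cor:relation}
Let $Y_1,\dots,Y_m$ have the same dimension and finite stabilizers. Suppose that $\sum_j\alpha_j\mu_{Y_j}=0$, with $\alpha_j\in\R$ and $\alpha_1\neq0$. Then
\[\mathcal C_{Y_1}(\gamma)\subset\mathcal C_{Y_2}(\gamma)\cup\dots\cup\mathcal C_{Y_m}(\gamma)\]
for almost all $\gamma$. In particular, two such subvarieties with the same amoeba measure have the same contour in almost all directions.
\end{corollary}

\begin{proof}
Suppose that $u$ belongs to the first contour only. Apply Theorem~\ref{thm:fourier} to a function $\varphi$ equal to $1$ at $u$ and to $0$ at the other points of all the contours. This gives $\alpha_1a_{Y_1}(\gamma,u)=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:periods}
Let $S$ be the identity component of the stabilizer of a subvariety $Y$. The translations of $N_\R$ preserving $\mu_Y$ are exactly those by $N(S)_\R$.
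\end{corollary}

\begin{proof}
By \eqref{eq:quotient} we may assume that $S$ is trivial. If the translation by $u$ preserves $\mu_Y$, then $\e(u)Y$ and $Y$ have the same measure. By Corollary~\ref{cor:relation}, $\mathcal C_Y(\gamma)+u=\mathcal C_Y(\gamma)$ for almost all $\gamma$. As this set is finite and nonempty, $u=0$.
\end{proof}

\section{Rigidity of amoeba measures}\label{sec:rigidity}

Two subvarieties with the same amoeba measure have, by Corollary~\ref{cor:periods}, the same connected stabilizer $S$. Their quotients by $S$ have the same measure by \eqref{eq:quotient}, and every rotation of $\T/S$ lifts to a rotation of $\T$. Moreover, two points have the same measure only if they differ by a rotation. The comparison of amoeba measures thus reduces to subvarieties of positive dimension with finite stabilizer. For these we use the notation of subsection~\ref{sub:branches}, with $L$ chosen for all the subvarieties at hand.

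\subsection{Complex subvarieties}

\begin{proposition}\label{prop:span}
Let $Y$ and $Y'$ have the same positive dimension, finite stabilizers and the same amoeba measure. Let $V\subset W$ be the span of $B_Y\cup B_{\overline Y}$. Then $B_{Y'}\subset V$, and $\ord_E(B_{Y'})=\ord_E(B_Y)$ for every prime divisor $E$ of $P_L$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:relation} and Lemma~\ref{lem:contours},
\begin{equation}\label{eq:sums}
(1+c)B_{Y'}=(1+c)B_Y
\end{equation}
for every conjugation $c$. If $E$ lies above a real hyperplane, apply $\ord_E$ to this equality, with $c$ given by Lemma~\ref{lem:conjugation}. This yields $2\ord_E(B_{Y'})=2\ord_E(B_Y)$. For any other $E$ both sets equal $\{0\}$, by Lemma~\ref{lem:residue}.

Let $V'$ be the span of $V$, $B_{Y'}$ and $B_{\overline{Y'}}$. Both $V$ and $V'$ are stable under the finite group $\Gamma$, so $V'=V\oplus V_1$ for some $\Gamma$-stable $V_1$. Let $b_1\in V_1$ be the component of an element of $B_{Y'}$. By \eqref{eq:sums}, $(1+c)b_1=0$ for every conjugation $c$. Lemma~\ref{lem:conjugation} then gives $\ord_E(b_1)=0$ whenever $E$ lies above a real hyperplane. For the other $E$, the map $\ord_E$ vanishes on all of $V'$ by Lemma~\ref{lem:residue}. Hence $b_1=0$.
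\end{proof}

\begin{theorem}\label{thm:complex}
Let $Y$ be a subvariety and $\delta=\delta(Y)$. Up to rotation, there are at most $\delta^{2\delta}$ subvarieties with the same dimension and the same amoeba measure as $Y$.
\end{theorem}

\begin{proof}
We may assume that $Y$ has positive dimension and finite stabilizer. Let $Y_1,\dots,Y_m$ be such subvarieties, no two differing by a rotation, and choose $b_j\in B_{Y_j}$. The $b_j$ are distinct. Indeed, $b_j=b_l$ implies $Y_l=tY_j$ by \eqref{eq:translate}, and then $\trop(t)=0$ by Corollary~\ref{cor:periods}.

By Proposition~\ref{prop:span}, all the $b_j$ lie in $V$, which has dimension at most $2\delta$. There is hence a set of at most $2\delta$ divisors $E$ such that the maps $\ord_E$ are jointly injective on $V$. By the same proposition, $\ord_E(b_j)$ belongs to the set $\ord_E(B_Y)$, which has at most $\delta$ elements. Therefore $m\leq\delta^{2\delta}$.
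\end{proof}

\subsection{Real subvarieties}

\begin{theorem}\label{thm:real}
Let $Y_1,\dots,Y_m$ be real subvarieties of the same dimension, each with finite stabilizer and a smooth real point. If no two differ by a rotation, the measures $\mu_{Y_1},\dots,\mu_{Y_m}$ are linearly independent over $\R$.
\end{theorem}

\begin{proof}
In dimension $0$ they are distinct Dirac measures. In positive dimension, suppose that there is a relation. After discarding some of the $Y_j$, all its coefficients are nonzero. Choose a $\Gamma$-invariant Euclidean norm on the span of the sets $B_{Y_j}$. It is constant on each $B_{Y_j}$, and we may assume that it is largest on $B_{Y_1}$.

The smooth irreducible variety $\Lambda_{Y_1}$ has a real point, so its real points are Zariski dense. Thus $p_{Y_1}$ is \'etale at a real point above a general $\gamma_0\in M_\R$, and its local inverse sends real points to real points. Choose a section $\sigma$ of $P_L\to P$ near $\gamma_0$, with conjugation $c$. The local inverse is given by $z\circ\sigma$ for a branch $z$ of $Y_1$, and $cz=z$.

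By Corollary~\ref{cor:relation} and Lemma~\ref{lem:contours}, some $Y_j$ with $j\neq1$ has a branch $z'$ such that
\[z^2=z'\cdot cz'.\]
The classes $b$ and $b'$ of $z$ and $z'$ satisfy $2b=b'+cb'$, while $\|b'\|=\|cb'\|\leq\|b\|$. The norm being strictly convex, $b'=b$. Hence $z'=tz$ with $t\in\T(\C)$, and the displayed equality gives $t\overline t=1$. So $Y_j=tY_1$ is a rotation of $Y_1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:real}
Two real subvarieties of the same dimension, each with a smooth real point, have the same amoeba measure if and only if they differ by a rotation.
\end{corollary}

\begin{proof}
If the measures agree, the quotients by the common connected stabilizer are again real with a smooth real point, and Theorem~\ref{thm:real} applies to them. The converse is clear.
\end{proof}

\section{Heights of subvarieties}\label{sec:heights}

We return to the setting of the introduction. The places $v$ of a number field $K$ carry the weights $n_v=[K_v:\Q_v]/[K:\Q]$, so that heights do not change under field extensions. Let $\Delta$ be the polytope of $D$ and $\Psi$ its support function. By \cite[Theorem 4.8.1]{BPS}, an adelic semipositive toric metric on $D$ over $K$ amounts to a family $(\psi_v)_v$ of concave functions on $N_\R$, with $|\psi_v-\Psi|$ bounded for all $v$ and $\psi_v=\Psi$ for all but finitely many $v$. On the torus, the distinguished section of $D$ satisfies $\log\|s_D\|_v=\psi_v\circ\trop_v$.

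For an embedding $\iota\colon\Qb\to\C$, we denote by $Y^\iota$ the complex subvariety obtained from $Y$.

\subsection{From heights to measures}

\begin{proposition}\label{prop:local}
Let $Y_1,\dots,Y_m$ be subvarieties of dimension $d$ and $\alpha_1,\dots,\alpha_m\in\R$. If $\sum_j\alpha_jh_{\overline D}(Y_j)=0$ for every adelic semipositive toric metric on $D$, then $\sum_j\alpha_j\mu_{Y_j^\iota}=0$ for every embedding $\iota$.
\end{proposition}

\begin{proof}
Let $K$ be a number field over which all the $Y_j$ are defined, and $v$ the place given by $\iota$. Since $\Delta$ has dimension $n$, the smooth function
\[\psi(u):=-\frac12\log\sum_{p\in\Delta\cap M}e^{-2\langle p,u\rangle}\]
has negative definite Hessian. Moreover $|\psi-\Psi|$ is bounded. For $\varphi\in C_c^\infty(N_\R)$ and $\varepsilon$ small, $\psi+\varepsilon\varphi$ is still concave. Let $\overline D_\varepsilon$ be given by this function at $v$ and by $\Psi$ at the other places.

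Write $dd^c=(i/\pi)\partial\overline\partial$ and view functions on $N_\R$ as functions on $\T(\C)$. The formula for the variation of the height under a change of metric \cite[Theorem 1.4.17]{BPS} gives, for each $Y=Y_j$,
\[h_{\overline D_\varepsilon}(Y)-h_{\overline D_0}(Y)=(-1)^{d+1}n_v\sum_{l=0}^d\int_{Y^\iota}\varepsilon\varphi\,\big(dd^c(\psi+\varepsilon\varphi)\big)^l\wedge(dd^c\psi)^{d-l}.\]
Taking the coefficient of $\varepsilon^{d+1}$, we see that the multilinear form
\[(\varphi_0,\dots,\varphi_d)\longmapsto\sum_j\alpha_j\int_{Y_j^\iota}\varphi_0\,dd^c\varphi_1\wedge\dots\wedge dd^c\varphi_d\]
on $C_c^\infty(N_\R)$ vanishes on the diagonal. It is symmetric by Stokes' theorem, so it vanishes identically. Take $\varphi_1=\dots=\varphi_d$ equal to $\|u\|^2$ near the support of $\varphi_0$. As $dd^c\|u\|^2=\omega/\pi$, we obtain $\sum_j\alpha_j\int\varphi_0\,d\mu_{Y_j^\iota}=0$.
\end{proof}

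\subsection{Translations}

\begin{lemma}\label{lem:torsion}
Torsion translates of $Y$ have the same heights as $Y$. Conversely, suppose that $Y$ and $Y'$ have the same heights and that $(Y')^\iota$ is a translate of $Y^\iota$ for some $\iota$. Then $Y'$ is a torsion translate of $Y$.
\end{lemma}

\begin{proof}
For $t\in\T(\Qb)$, the pull-back $t^*\overline D$ is the divisor $D$ with the metric given, over a field of definition of $t$, by the functions $u\mapsto\psi_v(u+\trop_v(t))$. This is again an adelic semipositive toric metric, and $h_{\overline D}(tY)=h_{t^*\overline D}(Y)$. If $t$ is a torsion point then $t^*\overline D=\overline D$, which proves the first claim. The formula also shows that having the same heights is preserved by simultaneous translation.

For the converse, the $t$ with $Y'=tY$ form an algebraic set over $\Qb$. It has a complex point, hence a point $t\in\T(\Qb)$. By induction, all the $t^kY$ with $k\geq0$ have the same heights. They also have the same degree and are defined over one number field. By Northcott's theorem for cycles \cite[Theorem 3.2.5]{BGS}, they are finite in number. So a power of $t$ lies in the identity component $S$ of the stabilizer of $Y$. Since $S(\Qb)$ is divisible, $t$ is the product of a torsion point and a point of $S$.
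\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix an embedding $\iota$. By Proposition~\ref{prop:local}, all the subvarieties with the same heights as $Y$ have the same amoeba measure at $\iota$. By Theorem~\ref{thm:complex}, they fall into at most $\delta^{2\delta}$ classes under rotation. Two members of one class are torsion translates of each other, by Lemma~\ref{lem:torsion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\iota$ extend the inclusion $K\subset\R$, and combine Proposition~\ref{prop:local}, Corollary~\ref{cor:real} and Lemma~\ref{lem:torsion}.
\end{proof}

\begin{theorem}\label{thm:indep}
Let $Y_1,\dots,Y_m$ be subvarieties of the same dimension defined over a number field $K\subset\R$, each with finite stabilizer and a smooth real point. If no two are torsion translates of each other, the functions $\overline D\mapsto h_{\overline D}(Y_j)$ are linearly independent over $\R$.
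\end{theorem}

\begin{proof}
Let $\iota$ extend $K\subset\R$. If $Y_l^\iota=tY_j^\iota$ with $t$ in the compact torus, conjugating gives $Y_l^\iota=t^{-1}Y_j^\iota$. Then $t^2$ lies in a finite stabilizer, so $t$ is a torsion point and $l=j$. Thus no two of the $Y_j^\iota$ differ by a rotation, and we conclude by Proposition~\ref{prop:local} and Theorem~\ref{thm:real}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Ronkin functions}

With the sign convention of \cite{Gua}, the Ronkin function $\rho_f(u)$ of $f\in\C[M]$ is the average of $-\log|f|$ over $\trop^{-1}(u)$. Equivalently, $-\rho_f(u)$ is the logarithmic Mahler measure of $f(\e(u)z)$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Y$ be the hypersurface defined by $f$. By the Poincar\'e--Lelong formula, the Laplacian of $\log|f|$ is $2\pi\vol_Y$. Pushing forward by $\trop$ shows that $\mu_Y$ is the Laplacian of $-\rho_f$, multiplied by a positive constant independent of $f$. So the hypersurfaces defined by the polynomials $g$ in the statement all have the measure $\mu_Y$, and Theorem~\ref{thm:complex} and Corollary~\ref{cor:real} apply.

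It remains to pass from hypersurfaces to equations. If $g$ and $g'$ define hypersurfaces that differ by a rotation, then $g'(z)=a\chi^m(z)g(tz)$ with $t$ in the compact torus. Hence $\rho_{g'}=\rho_g+m-\log|a|$, and $\rho_{g'}=\rho_g$ forces $m=0$ and $|a|=1$.
\end{proof}

\subsection{The canonical height}

For hypersurfaces, the canonical heights of the translates suffice. Write $h^{\mathrm{can}}$ for the height given by $\psi_v=\Psi$ at all places.

\begin{proposition}
Theorems~\ref{thm:A} and~\ref{thm:B} remain true for hypersurfaces if having the same heights is replaced by the condition that $h^{\mathrm{can}}(tY)=h^{\mathrm{can}}(tY')$ for all $t\in\T(\Qb)$.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem:torsion} applies to this condition too. It is therefore enough to show that it implies the equality of the amoeba measures.

Let $f,g\in K[M]$ define $Y$ and $Y'$, and put $F_v:=\rho_{f,v}-\rho_{g,v}$. By \cite[Proposition 6.2]{Gua},
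\begin{equation}\label{eq:canonical}
\sum_vn_vF_v(\trop_v(t))=0\qquad\text{for all }t\in\T(K).
\end{equation}
Let $F$ be the difference of the support functions of the Newton polytopes of $f$ and $g$. By \cite[Proposition 2.10 and Lemma 5.11]{Gua}, $F_v-F$ is bounded for every $v$ and zero for all but finitely many. Replacing $t$ by $t^k$, dividing by $k$ and letting $k\to\infty$ gives $\sum_vn_vF(\trop_v(t))=0$.

Take $t=2^a3^b\in N\otimes\Q^\times$, with $a,b\in N$. By homogeneity and continuity we find
\[F(u)+F(u')+F(-u-u')=0\qquad\text{for all }u,u'\in N_\R.\]
So $F$ is linear, with slope in $M$, and after multiplying $g$ by a character we may assume that $F=0$. Only finitely many places now occur in \eqref{eq:canonical}. If $v$ is archimedean, weak approximation makes $\trop_v(t)$ approach any point of $N_\R$ while $t$ approaches $1$ at the other places that occur. Hence $F_v$ is constant, and the two Ronkin functions have the same Laplacian.
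\end{proof}

\subsection{Linear subvarieties}

Some real subvarieties are determined by their heights among all subvarieties, real or not.

\begin{proposition}
Let $Y$ be a subvariety of positive dimension and finite stabilizer, defined over a number field $K\subset\R$. Suppose that all the critical points of $\gamma$ on $Y$ are real, for $\gamma$ in a nonempty open subset of $M_\R$. Then every subvariety with the same heights as $Y$ is a torsion translate of $Y$.
\end{proposition}

\begin{proof}
Let $Y'$ be such a subvariety, and view both over $\C$. They have the same amoeba measure by Proposition~\ref{prop:local}, so $Y'$ also has finite stabilizer. A conjugation $c$ taken over the given open set fixes each element of $B_Y=B_{\overline Y}$. By Proposition~\ref{prop:span}, it also fixes each element of $B_{Y'}$. Then \eqref{eq:sums} reads $2B_{Y'}=2B_Y$, and we conclude by \eqref{eq:translate} and Lemma~\ref{lem:torsion}.
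\end{proof}

The hypothesis on critical points holds for the intersection of $(\C^\times)^n$ with a real affine subspace, as observed by Varchenko \cite{Var}. Indeed, $\im z$ is a tangent vector to the subspace, so that $\sum_j\gamma_j\im z_j/z_j=0$ at a critical point $z$. The imaginary part of this equation is $\sum_j\gamma_j(\im z_j)^2/|z_j|^2=0$. Thus $z$ is real when all the $\gamma_j$ are positive.

\subsection{Hypersurfaces with the same heights}

We finally show that the ambiguity in Theorem~\ref{thm:A} does occur. For $\epsilon\in\{\pm1\}^{n-1}$, consider the absolutely irreducible polynomial
\[f_\epsilon:=z_n-\prod_{j=1}^{n-1}\big(1+z_j+i\epsilon_jz_j^2\big)\]
over $\Q(i)$. All the $f_\epsilon$ have the same support and their coefficients are roots of unity, so their non-archimedean Ronkin functions agree. At an archimedean place, Jensen's formula in $z_n$ expresses $-\rho_{f_\epsilon}$ as the average of
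\[\max\Big(\log|z_n|,\ \sum_{j=1}^{n-1}\log\big|1+z_j+i\epsilon_jz_j^2\big|\Big).\]
The substitution $z_j\mapsto\overline z_j$ preserves the averaging measure and changes the sign of $\epsilon_j$ alone. Hence these Ronkin functions agree too.

By \cite[Theorem 5.12]{Gua}, the $2^{n-1}$ hypersurfaces have the same heights. No two are translates of each other: if $f_{\epsilon'}(z)=a\chi^m(z)f_\epsilon(tz)$, the supports give $m=0$, the constant terms give $a=1$, the linear terms give $t=1$, and so $\epsilon'=\epsilon$. Each of them is Galois conjugate to just one other, so for $n\geq3$ the ambiguity is not explained by Galois conjugation either.

\end{document}
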